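\documentclass[reqno]{amsart}
\usepackage[scale=0.75,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\eps{\varepsilon}
\def\R{\mathbb R}
\def\V{\mathcal V}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\id}{\mathrm{id}}

\title{On the commutativity of flows of $BV$ vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Regular Lagrangian Flows of two bounded $BV$ vector fields with bounded divergence commute if and only if the distributional Lie bracket vanishes and one flow is absolutely continuous along the trajectories of the other. This extends a theorem of Colombo and Tione from Sobolev to $BV$ fields and weakens its regularity condition. The weaker condition is sharp: it cannot be replaced by bounded variation together with H\"older continuity of any order less than one. In the plane it is superfluous as soon as one of the fields is continuous.
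\end{abstract}

\maketitle

\section{Introduction}

A smooth and bounded vector field $X$ on $\R^n$, $n\ge2$, generates a flow $\Phi^X_t$ through
\[
\partial_t\Phi^X_t(z)=X(\Phi^X_t(z)),\qquad \Phi^X_0(z)=z .
\]
For two such fields it is classical that
\begin{equation}\label{classical}
\Phi^X_t\circ\Phi^Y_s=\Phi^Y_s\circ\Phi^X_t\quad\forall t,s\in\R
\qquad\Longleftrightarrow\qquad [X,Y]\doteq DY\,X-DX\,Y=0,
\end{equation}
and Rampazzo and Sussmann \cite{RS} proved the same for Lipschitz fields. For rougher fields one works with Regular Lagrangian Flows. These were constructed by DiPerna and Lions \cite{DL} in the Sobolev case, and by Ambrosio \cite{A} for every field in the class
\[
\V\doteq\{b\in BV_{\loc}\cap L^\infty(\R^n,\R^n):\ \dv b\in L^\infty(\R^n)\}.
\]

For $X,Y\in\V\cap W^{1,p}_{\loc}$, Colombo and Tione \cite{CT} showed that the flows commute if and only if $[X,Y]=0$ and $\Phi^X_t$ has, for all $t$, a locally bounded weak derivative in the direction $Y$. Bianchini and Talamini \cite{BT} have recently removed the last condition for $p\ge2$. They also showed, with an example going back to Nelson \cite{N}, that some condition is unavoidable for $p<2$. In this paper we extend the characterization to the whole class $\V$ and determine how much regularity of the flow it requires.

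\begin{theorem}\label{thm:main}
Let $X,Y\in\V$, and let $[X,Y]$ be understood in the sense of distributions. The following assertions are equivalent (see Definition~\ref{def} for the terminology):
\begin{enumerate}
\item for every $t,s\in\R$ we have $\Phi^X_t\circ\Phi^Y_s=\Phi^Y_s\circ\Phi^X_t$ a.e.\ in $\R^n$;
\item $[X,Y]=0$ and, for every $t\in\R$, the map $\Phi^X_t$ is weakly differentiable in the direction $Y$, with derivative in $L^1_{\loc}$;
\item $[X,Y]=0$ and $\Phi^X_{t_k}$ is absolutely continuous along $Y$ for some sequence of nonzero times $t_k\to0$.
\end{enumerate}
Moreover, if $[X,Y]=0$ and $\Phi^X_t$ is absolutely continuous along $Y$ at a single time $t$, then this map commutes with $\Phi^Y_s$ for every $s$.
\end{theorem}

The $BV$ case was considered by Rebucci and Zizza \cite{RZ}. They proved that commutativity forces the distributional bracket to vanish, and they left the reverse implication open. As they point out, the Sobolev argument evaluates the bracket along single trajectories, and this has no evident meaning when the derivatives of the fields are measures. Conditions (2) and (3) are also weaker than the one in \cite{CT}, whose proof needs the derivative to lie in $L^{p'}_{\loc}$, locally uniformly in time. Here no uniformity in $t$ is assumed, and (3) asks for no integrability in $z$.

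Theorem~\ref{thm:main} rests on the following description of what the vanishing of the bracket means by itself, with no assumption on the flows.

\begin{theorem}\label{thm:inf}
Let $X,Y\in\V$. Then $[X,Y]=0$ if and only if, for every $R>0$,
\begin{equation}\label{small}
\int_{B_R}|\Phi^X_h\circ\Phi^Y_h-\Phi^Y_h\circ\Phi^X_h|\,dz=o(h^2)\qquad\text{as }h\downarrow0 .
\end{equation}
In this case, for every $t\in\R$,
\begin{equation}\label{inmeasure}
\frac{\Phi^X_t\circ\Phi^Y_h-\Phi^X_t}{h}\longrightarrow Y\circ\Phi^X_t\qquad\text{locally in measure as }h\to0 .
\end{equation}
\end{theorem}

For $W^{1,p}$ fields with $p>1$, formula \eqref{inmeasure} is essentially contained in \cite{CT}, where it comes from the approximate differentiability of the flow \cite{CDL}, and \eqref{small} follows from the short time estimate of \cite{BT}.

There are situations in which the classical equivalence survives. If one field is Lipschitz this is shown in \cite{CT,RST} and, for a much rougher second field, in \cite{Bo}. In the plane it is proved in \cite{RZ} for two continuous Sobolev fields. We obtain the following $BV$ statements.

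\begin{corollary}\label{cor}
Let $X,Y\in\V$. The equivalence \eqref{classical} holds in each of the following cases:
\begin{itemize}
\item[(a)] $X\in W^{1,1}_{\loc}$ and $\exp(\beta|DX|)\in L^1_{\loc}$ for some $\beta>0$;
\item[(b)] $n=2$ and $X$ is continuous.
\end{itemize}
\end{corollary}

In the example of \cite{BT} the curves $s\mapsto\Phi^X_t(\Phi^Y_s(z))$ have jumps, so one might hope that their continuity is enough in Theorem~\ref{thm:main}. This is false, even if the curves have bounded variation and are almost Lipschitz.

\begin{theorem}\label{thm:sharp}
Let $n\ge6$ and $1\le p<2$. Let $\omega:[0,1]\to[0,1]$ be a concave increasing bijection with
\begin{equation}\label{omega}
\int_0^1\frac{h^{1-p}}{\omega(h)}\,dh<\infty .
\end{equation}
There are bounded, continuous, divergence-free fields $X,Y\in W^{1,p}_{\loc}(\R^n,\R^n)$ with $[X,Y]=0$ whose flows do not commute, and a constant $C$, with the following property. For every $t\in\R$ and a.e.\ $z$, the curve $s\mapsto\Phi^X_t(\Phi^Y_s(z))$ agrees a.e.\ with a curve $\gamma$ of locally bounded variation such that
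\[
|\gamma(s)-\gamma(s')|\le C\omega(|s-s'|)\qquad\text{whenever }|s-s'|\le1 .
\]
The same holds with $X$ and $Y$ exchanged.
\end{theorem}

Condition \eqref{omega} allows $\omega(h)=h^\alpha$ for $0<\alpha<2-p$. For $p=1$ it allows every concave modulus that violates the Osgood condition, and hence every H\"older exponent below $1$. Thus absolute continuity cannot be relaxed in this way, either in Theorem~\ref{thm:main} or in the Sobolev class of \cite{CT}. We do not decide what happens for a fixed $p\in(1,2)$ and $2-p\le\alpha<1$, nor in dimensions $n\le5$.

\medskip

We now describe the strategy. The proof in \cite{CT} compares two solutions of the linearized equation $\partial_tA=DX(\Phi^X_t)A$. Our argument never linearizes the flow. We first prove \eqref{small} by a blow-up, in which the fields become either small perturbations of constants or pure jumps. Placing about $t/h$ squares of side $h$ in a row, we see that $t\mapsto\Phi^Y_h(\Phi^X_t(z))$ follows the field $X$ up to errors of total size $o(h)$. We then show that, outside a small set, the flow of a $BV$ field amplifies small errors only by a bounded factor. This gives \eqref{inmeasure}, and absolute continuity is what allows one to integrate \eqref{inmeasure} along the trajectories of $Y$.

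These steps occupy Section~\ref{sec:proof}. Corollary~\ref{cor} is proved in Section~\ref{sec:cons} and Theorem~\ref{thm:sharp} in Section~\ref{sec:sharp}.

\section{Definitions and preliminaries}

We fix Borel representatives of the fields and of their divergences that are everywhere bounded by their $L^\infty$ norms. A map $P$ has \emph{compression at most $L$} if $|P^{-1}(E)|\le L|E|$ for every Borel set $E$. For $X,Y\in\V$ we write
\[
M\doteq\|X\|_\infty+\|Y\|_\infty,\qquad \Delta_{t,s}\doteq|\Phi^X_t\circ\Phi^Y_s-\Phi^Y_s\circ\Phi^X_t| .
\]

\begin{definition}\label{def}
For $Y\in\V$ and $F\in L^\infty_{\loc}(\R^n,\R^d)$, let $D_YF$ be the distribution with components
\[
D_YF^i\doteq\dv(F^iY)-F^i\dv Y .
\]
The map $F$ is \emph{weakly differentiable in the direction $Y$} if $D_YF\in L^1_{\loc}$. It is \emph{absolutely continuous along $Y$} if, for a.e.\ $z$, the curve $s\mapsto F(\Phi^Y_s(z))$ agrees a.e.\ with a locally absolutely continuous curve.
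\end{definition}

As in \cite{RZ}, the bracket of $X,Y\in\V$ is the distribution
\begin{equation}\label{bracket}
[X,Y]\doteq D_XY-D_YX=\dv(Y\otimes X-X\otimes Y)-Y\dv X+X\dv Y .
\end{equation}
For Sobolev fields it coincides with $DY\,X-DX\,Y$.

\subsection{Facts from the theory of Regular Lagrangian Flows}

A Regular Lagrangian Flow of $b$ is a Borel map $\Phi:\R\times\R^n\to\R^n$ with two properties. For a.e.\ $z$, the curve $t\mapsto\Phi_t(z)$ is an integral curve of $b$ starting at $z$. The compression of $\Phi_t$ is bounded locally uniformly in $t$. We use the following results of \cite{A}, see also \cite{AC}.

\begin{itemize}
\item[(F1)] Every $b\in\V$ has a unique Regular Lagrangian Flow $\Phi^b$. It satisfies $\Phi^b_{t+s}=\Phi^b_t\circ\Phi^b_s$ a.e., and $\Phi^b_t$ has compression at most $e^{|t|\|\dv b\|_\infty}$. For $F\in L^\infty_{\loc}$ the function $u=F\circ\Phi^b_t$ solves $\partial_tu=D_bu$, that is,
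\begin{equation}\label{transport}
F\circ\Phi^b_h-F=D_b\int_0^hF\circ\Phi^b_t\,dt .
\end{equation}
\item[(F2)] Let $b_k,b\in\V$, with $b_k\to b$ in $L^1_{\loc}$ and with $b_k$, $\dv b_k$ equibounded. Then $\Phi^{b_k}_t\to\Phi^b_t$ in $L^1_{\loc}$, locally uniformly in $t$.
\item[(F3)] If $b\in\V$, $u\in L^\infty_{\loc}(\R\times\R^n)$ and $(\partial_t+D_b)u=f\in L^1_{\loc}$, then $(\partial_t+D_b)g(u)=g'(u)f$ for every $g\in C^1(\R)$.
\end{itemize}
We also use an elementary fact, which follows by approximating $F$ with continuous functions.
\begin{itemize}
\item[(F4)] Let $\Omega,\Omega'$ be bounded open sets, let $F_k\to F$ in $L^1(\Omega')$, and let $P_k,P:\Omega\to\Omega'$ have equibounded compression. If $P_k\to P$ in measure, then $F_k\circ P_k\to F\circ P$ in $L^1(\Omega)$.
\end{itemize}
In particular, $t\mapsto F\circ\Phi^b_t$ is continuous in $L^1_{\loc}$, and
\begin{equation}\label{quot}
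b^h\doteq\frac{\Phi^b_h-\id}{h}=\frac1h\int_0^hb\circ\Phi^b_t\,dt\longrightarrow b\qquad\text{in }L^1_{\loc}\text{ as }h\to0 .
\end{equation}

\begin{lemma}\label{lem:ac}
Let $Y\in\V$, $F\in L^\infty_{\loc}$ and $D_YF=f\in L^1_{\loc}$. Then, for every $s$,
\[
F\circ\Phi^Y_s=F+\int_0^sf\circ\Phi^Y_r\,dr\qquad\text{a.e.\ in }\R^n .
\]
In particular, $F$ is absolutely continuous along $Y$.
\end{lemma}

\begin{proof}
We may take $F$ scalar. For $\varphi\in C_c(\R^n)$, let $w_s$ be the density of the push-forward of $\varphi\,dz$ under $\Phi^Y_s$. It is bounded and compactly supported, locally uniformly in $s$, and $(\partial_s+D_Y)w=-w\dv Y$. Applying (F3) with $g(u)=u^2$ to $F+w$ and to $F-w$, and subtracting, we get $\partial_s(Fw)+\dv(FwY)=fw$. Integration in space gives
\[
\frac{d}{ds}\int\varphi\,F\circ\Phi^Y_s\,dz=\int\varphi\,f\circ\Phi^Y_s\,dz .
\]
Both integrals are continuous in $s$, and the formula follows. The last assertion follows from Fubini's theorem.
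\end{proof}

\section{From small squares to thin rectangles}\label{sec:proof}

Theorems~\ref{thm:main} and~\ref{thm:inf} will be deduced from two propositions. The first concerns the commutator when both times are small.

\begin{prop}\label{prop:small}
Let $X,Y\in\V$ and $[X,Y]=0$. Then, for every $R>0$,
\[
\sup_{0\le\tau\le h}\int_{B_R}\Delta_{\tau,h}\,dz=o(h^2)\qquad\text{as }h\downarrow0 .
\]
\end{prop}

The second involves a single field $X\in\V$. Given $T,R,L>0$, we call a Borel map $\gamma:[0,T]\times B_R\to B_L$ a \emph{broken flow} of $X$ if:
\begin{itemize}
\item $\gamma(t,\cdot)$ has compression at most $L$ for every $t$;
\item for a.e.\ $z$, the curve $\gamma(\cdot,z)$ is right-continuous and is an integral curve of $X$, except for jumps at finitely many times in $(0,T]$ that do not depend on $z$.
\end{itemize}
We denote by $j_\gamma(z)$ the sum of the lengths of these jumps.

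\begin{prop}\label{prop:stab}
Let $X\in\V$ and $T,R,L,\eps>0$. There exist $K,\bar r>0$ with the following property. Let $\gamma^1,\gamma^2$ be broken flows of $X$, and set
\[
e(z)\doteq|\gamma^1(0,z)-\gamma^2(0,z)|+j_{\gamma^1}(z)+j_{\gamma^2}(z).
\]
Then, for every $0<r\le\bar r$,
\[
\big|\{z\in B_R:\ e(z)\le r,\ \ |\gamma^1(T,z)-\gamma^2(T,z)|>Kr\}\big|\le\eps .
\]
\end{prop}

The constant $K$ depends neither on $r$ nor on the number of jumps. In the absence of jumps, a closely related and finer result is the differentiability in measure of $BV$ flows, due to Bianchini and De Nitti \cite{BDN}. Our proof is independent of theirs. It uses the anisotropic kernels of Ambrosio \cite{A}, chosen by an averaging argument of Alberti (see \cite{AC}). The kernels are carried along trajectories, in the spirit of the cylinders of approximate flow of Bianchini and Bonicatto \cite{BB}.

\subsection{Proof of Proposition~\ref{prop:small}}

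It is enough to consider sequences $h_k\downarrow0$ and $\tau_k=\theta_kh_k$, with $\theta_k\in[0,1]$ and $\theta_k\to\theta$. Let $\Lambda\doteq M+2$ and $\mu\doteq|DX|+|DY|$, and define
\[
\psi_k(x)\doteq\frac{1}{h_k^2\,\mu(B_{\Lambda h_k}(x))}\int_{B_{h_k}(x)}\Delta_{\tau_k,h_k}\,dz .
\]
If the denominator vanishes, both fields are constant in $B_{\Lambda h_k}(x)$, so the integral vanishes too. In that case we set $\psi_k(x)=0$.

\medskip\noindent\emph{Step 1: the functions $\psi_k$ are equibounded.}
Given points $x_k$, put
\[
X_k(w)\doteq X(x_k+h_kw),\qquad Y_k(w)\doteq Y(x_k+h_kw),\qquad \eps_k\doteq h_k^{1-n}\mu(B_{\Lambda h_k}(x_k)).
\]
The rescaled fields have vanishing bracket, their divergences are $O(h_k)$ in $L^\infty$, and $|DX_k|(B_\Lambda)+|DY_k|(B_\Lambda)=\eps_k$. We may assume $\eps_k>0$. Write
\[
X_k=a_k+\eps_kU_k,\qquad Y_k=b_k+\eps_kV_k,
\]
where $a_k,b_k$ are the means on $B_\Lambda$. By the Poincar\'e inequality, $U_k$ and $V_k$ are bounded in $BV(B_\Lambda)$ by a constant depending only on $n$ and $\Lambda$.

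We express both compositions of the rescaled flows as integrals of the velocity. The constants $a_k,b_k$ cancel in the difference, so $\psi_k(x_k)=\|E_k\|_{L^1(B_1)}$, where
\begin{equation}\label{Ek}
E_k\doteq\int_0^{\theta_k}\Big(U_k\circ\Phi^{X_k}_t\circ\Phi^{Y_k}_1-U_k\circ\Phi^{X_k}_t\Big)dt-\int_0^1\Big(V_k\circ\Phi^{Y_k}_s\circ\Phi^{X_k}_{\theta_k}-V_k\circ\Phi^{Y_k}_s\Big)ds .
\end{equation}
All the inner maps send $B_1$ into $B_{1+M}$ and have equibounded compression. Hence $\psi_k(x_k)\le C$, with $C$ independent of $k$ and $x_k$.

\medskip\noindent\emph{Step 2: if $\eps_k\to0$, then $\psi_k(x_k)\to0$.}
Up to a subsequence, $a_k\to a$, $b_k\to b$, and $U_k\to U$, $V_k\to V$ in $L^1(B_\Lambda)$. Dividing the equation $[X_k,Y_k]=0$ by $\eps_k$, we find
\[
DV_k\,a_k-DU_k\,b_k+\dv\big(V_k\otimes\eps_kU_k-\eps_kU_k\otimes V_k\big)-V_k\dv X_k+U_k\dv Y_k=0 .
\]
The functions $\eps_kU_k=X_k-a_k$ are equibounded and tend to $0$ in measure on $B_\Lambda$, while $V_k$ converges in $L^1(B_\Lambda)$. So the tensor products tend to $0$ in $L^1(B_\Lambda)$. The last two terms do as well. Therefore
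\begin{equation}\label{linear}
DU\,b-DV\,a=0\qquad\text{in }B_\Lambda .
\end{equation}

Since $X_k\to a$ and $Y_k\to b$ in $L^1(B_\Lambda)$, the inner maps in \eqref{Ek} converge in $L^1(B_1)$ to the corresponding translations. By (F4) and dominated convergence in the time variables, $E_k$ converges in $L^1(B_1)$ to
\[
\int_0^\theta\big(U(w+ta+b)-U(w+ta)\big)dt-\int_0^1\big(V(w+\theta a+sb)-V(w+sb)\big)ds .
\]
As a distribution in $B_1$, this function equals $\int_0^\theta\!\int_0^1(DU\,b-DV\,a)(\cdot+ta+sb)\,ds\,dt$. It vanishes by \eqref{linear}.

\medskip\noindent\emph{Step 3: for $\mu$-a.e.\ $y$,}
\begin{equation}\label{jump}
\int_{B_{(\Lambda+1)h_k}(y)}\Delta_{\tau_k,h_k}\,dz=o(h_k^{n+1}).
\end{equation}
By the Federer--Vol'pert theorem, $\mathcal H^{n-1}$-a.e.\ point is an approximate continuity point or an approximate jump point of the $BV$ map $(X,Y)$. Moreover $\mu$ vanishes on $\mathcal H^{n-1}$-null sets; see \cite[Lemma 3.76 and Theorem 3.78]{AFP}. At such a point $y$, the fields $X(y+h_k\cdot)$ and $Y(y+h_k\cdot)$ converge in $L^1_{\loc}$ to fields $X_\infty,Y_\infty$. These take constant values $X^\pm,Y^\pm$, possibly equal, on two half-spaces $\{\pm w\cdot\nu>0\}$. By (F2) and (F4), it suffices to prove that the flows of $X_\infty$ and $Y_\infty$ commute.

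The limit fields are divergence-free, and their bracket vanishes by \eqref{bracket}. This means that
\[
X^+\cdot\nu=X^-\cdot\nu\doteq\alpha,\qquad Y^+\cdot\nu=Y^-\cdot\nu\doteq\beta,\qquad\alpha(Y^+-Y^-)=\beta(X^+-X^-).
\]
If $\alpha=\beta=0$, both flows preserve each half-space and act on it by translations. Otherwise there is a vector $c\perp\nu$ with $X^+-X^-=\alpha c$ and $Y^+-Y^-=\beta c$. Then the volume-preserving bi-Lipschitz map $w\mapsto w+\max\{w\cdot\nu,0\}\,c$ conjugates the translations by $tX^-$ and $sY^-$ to the two flows. In both cases the flows commute.

\medskip\noindent\emph{Step 4: conclusion.}
Let $\bar\psi_k(y)\doteq\sup_{B_{\Lambda h_k}(y)}\psi_k$, a lower semicontinuous function. We claim that $\bar\psi_k(y)\to0$ whenever \eqref{jump} holds at $y$. Take any points $x_k\in B_{\Lambda h_k}(y)$. Along a subsequence on which $\eps_k\to0$, Step 2 gives $\psi_k(x_k)\to0$. Along a subsequence on which $\eps_k$ is bounded away from $0$, the same follows from \eqref{jump}. This proves the claim.

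By Fubini's theorem, for large $k$,
\[
\frac1{h_k^2}\int_{B_R}\Delta_{\tau_k,h_k}\,dz\le\frac1{|B_{h_k}|}\int_{B_{R+h_k}}\psi_k(x)\,\mu(B_{\Lambda h_k}(x))\,dx\le\Lambda^n\int_{B_{R+1}}\bar\psi_k\,d\mu .
\]
The right-hand side tends to $0$ by Step 1 and dominated convergence.\qed

\subsection{Proof of Proposition~\ref{prop:stab}}

We shall see that, over a short time, a typical curve is followed by most of the trajectories starting in a suitably shaped neighbourhood of it. Two nearby curves then have a follower in common, and so they cannot separate much. In this proof $M$ stands for $\|X\|_\infty$, and $\kappa\doteq\|\dv X\|_\infty$. We set $\eta\doteq\eps/(64LT)$.

\medskip\noindent\emph{Step 1: choice of the kernels.}
Write the trace-free part of $DX$ in polar form,
\[
DX-\tfrac1n(\dv X)\,\mathrm{Id}\,\mathcal L^n=N\hat\mu,\qquad |N|=1,\quad\operatorname{tr}N=0 .
\]
By a kernel we mean a nonnegative $\rho\in C_c^\infty(\R^n)$ with integral $1$. For a matrix $S$ let
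\[
I(S,\rho)\doteq\int|\nabla\rho(w)\cdot Sw|\,dw .
\]
Suppose that $\operatorname{tr}S=0$ and that $\rho_0$ is a kernel. Then $\rho(w)=\ell^{-1}\int_0^\ell\rho_0(e^{-sS}w)\,ds$ is a kernel, and
\[
\nabla\rho(w)\cdot Sw=\ell^{-1}\big(\rho_0(w)-\rho_0(e^{-\ell S}w)\big).
\]
Hence $I(S,\rho)\le2/\ell$, which is as small as we like. By compactness there is a finite family of kernels such that every trace-free $S$ with $|S|\le1$ satisfies $I(S,\rho)\,\hat\mu(B_{L+1})\le\eta/4$ for some $\rho$ in the family. Fix $A\ge1$ such that all these kernels are supported in $B_A$ and satisfy $\|\nabla\rho\|_{L^1}\le A$. Then each $I(\cdot,\rho)$ is $A^2$-Lipschitz.

Take a grid of cubes whose faces are $\hat\mu$-negligible, and consider the closed cubes $Q$ that meet $B_L$. Let $N_Q$ be the $\hat\mu$-mean of $N$ on $Q$, or $0$ if $\hat\mu(Q)=0$. Continuous functions are dense in $L^1(\hat\mu)$. So, for a sufficiently fine grid, the cubes lie in $B_{L+1}$ and
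\[
A^2\sum_Q\int_Q|N-N_Q|\,d\hat\mu\le\eta/4 .
\]
Let $\rho_Q$ be the kernel associated with $N_Q$. Then $\sum_Q\int_QI(N,\rho_Q)\,d\hat\mu\le\eta/2$.

Finally, choose an integer $m$ so large that $\tau\doteq T/m$ satisfies
\begin{equation}\label{tau}
\sum_Q\int_{Q+\overline B_{(M+2)\tau}}I(N,\rho_Q)\,d\hat\mu\le\eta,\qquad A^2\kappa\tau\le\frac1{32}.
\end{equation}
In particular, $\Phi^X_t$ has compression at most $2$ for $0\le t\le\tau$. We put
\[
t_i\doteq i\tau,\qquad r_i\doteq32A(8A^2)^i\,r,\qquad i=0,\dots,m .
\]
We define $K\doteq r_m/r$, which does not depend on $r$, and we require $AK\bar r\le\tau$.

\medskip\noindent\emph{Step 2: the exceptional set.}
Define
\[
q_i(x,w)\doteq\frac{X(x+r_iw)-X(x)}{r_i}-\frac wn\int_0^1\dv X(x+\theta r_iw)\,d\theta,\qquad
G_{Q,i}(x)\doteq\int|\nabla\rho_Q(w)\cdot q_i(x,w)|\,dw .
\]
For fixed $w$, the measure $q_i(\cdot,w)\mathcal L^n$ is the average over $\theta\in[0,1]$ of the translates of $Nw\,\hat\mu$ by $-\theta r_iw$. Since $Ar_i\le\tau$, it follows from \eqref{tau} that
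\begin{equation}\label{G}
\sum_Q\int_{Q+\overline B_{(M+1)\tau}}G_{Q,i}\,dx\le\eta .
\end{equation}

Among the points $z$ with $e(z)\le r$, we discard those for which one of the following happens for some $i<m$ and $l\in\{1,2\}$:
\begin{itemize}
\item[(i)] $\gamma^l(t_i,z)$ is within distance $r_i$ of a face of the grid;
\item[(ii)] $\gamma^l(t_i,z)\in Q$ and $\int_{t_i}^{t_{i+1}}G_{Q,i}(\gamma^l(t,z))\,dt>\frac1{16}$, for some cube $Q$.
\end{itemize}
The grid and $m$ are already fixed. So the compression bound shows that (i) removes a set of measure at most $\eps/2$, provided $\bar r$ is small enough.

In case (ii) we have $j_{\gamma^l}(z)\le r\le\tau$, so the curve stays in $Q+\overline B_{(M+1)\tau}$ for $t\in[t_i,t_{i+1}]$. By Chebyshev's inequality, the compression bound and \eqref{G}, each pair $(i,l)$ removes a set of measure at most $16L\tau\eta$. The total is at most $32LT\eta=\eps/2$.

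\medskip\noindent\emph{Step 3: a common follower.}
Fix a point $z$ with $e(z)\le r$ that has not been discarded, and drop it from the notation. We prove by induction that
\begin{equation}\label{ind}
|\gamma^1(t_i)-\gamma^2(t_i)|\le\frac{r_i}{4A},\qquad i=0,\dots,m .
\end{equation}
The case $i=m$ gives the proposition, and the case $i=0$ follows from $e(z)\le r$.

Assume \eqref{ind} for some $i<m$. Since (i) fails, $\gamma^1(t_i)$ and $\gamma^2(t_i)$ lie in the same cube $Q$. For $t\in[t_i,t_{i+1}]$ and $x\in\R^n$ set
\[
f^l_t(x)\doteq r_i^{-n}\rho_Q\Big(\frac{\Phi^X_{t-t_i}(x)-\gamma^l(t)}{r_i}\Big).
\]
Then $\|f^l_{t_i}\|_{L^1}=1$, and $\|f^1_{t_i}-f^2_{t_i}\|_{L^1}\le\frac14$ by \eqref{ind}. Between the jumps of $\gamma^l$, the chain rule and the compression bound for $\Phi^X_{t-t_i}$ give, for a.e.\ $t$,
\[
\|\partial_tf^l_t\|_{L^1}\le2\int\Big|\nabla\rho_Q(w)\cdot\frac{X(\gamma^l(t)+r_iw)-X(\gamma^l(t))}{r_i}\Big|\,dw\le2G_{Q,i}(\gamma^l(t))+2A^2\kappa .
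\]
A jump of length $\delta$ changes $f^l_t$ by at most $2A\delta/r_i$ in $L^1$. Since (ii) fails, we obtain
\[
\|f^l_{t_{i+1}}-f^l_{t_i}\|_{L^1}\le\frac18+2A^2\kappa\tau+\frac{2Ar}{r_i}\le\frac14 .
\]
Hence $\|f^l_{t_{i+1}}\|_{L^1}\ge\frac34$ for $l=1,2$, while $\|f^1_{t_{i+1}}-f^2_{t_{i+1}}\|_{L^1}\le\frac34$. There must be a point $x$ at which both functions are positive. Both $\gamma^1(t_{i+1})$ and $\gamma^2(t_{i+1})$ are then within $Ar_i$ of $\Phi^X_\tau(x)$. Their distance is at most $2Ar_i=r_{i+1}/(4A)$, which completes the induction.\qed

\subsection{Proof of Theorem~\ref{thm:inf}}

If $[X,Y]=0$, then \eqref{small} is contained in Proposition~\ref{prop:small}. Conversely, with the notation of \eqref{quot} and by \eqref{transport},
\begin{align*}
\frac{\Phi^Y_h\circ\Phi^X_h-\Phi^X_h\circ\Phi^Y_h}{h^2}&=\frac{Y^h\circ\Phi^X_h-Y^h}{h}-\frac{X^h\circ\Phi^Y_h-X^h}{h}\\
&=D_X\Big(\frac1h\int_0^hY^h\circ\Phi^X_t\,dt\Big)-D_Y\Big(\frac1h\int_0^hX^h\circ\Phi^Y_s\,ds\Big).
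\end{align*}
By \eqref{quot} and (F4), the two averages converge in $L^1_{\loc}$ to $Y$ and $X$. So the left-hand side converges to $[X,Y]$ in the sense of distributions, and \eqref{small} implies $[X,Y]=0$.

We now assume $[X,Y]=0$ and prove \eqref{inmeasure}. The case $t=0$ is \eqref{quot}. Changing the signs of the fields, we may suppose that $t>0$ and $h\downarrow0$. Let $k\doteq\lceil t/h\rceil$ and $\tau\doteq t/k\le h$. For $z\in B_R$ and $u\in[0,t]$ define
\[
\gamma^1(u,z)\doteq\Phi^X_u(\Phi^Y_h(z)),\qquad
\gamma^2(u,z)\doteq\Phi^X_{u-i\tau}\circ\Phi^Y_h\circ\Phi^X_{i\tau}(z),\quad\text{where }i=\lfloor u/\tau\rfloor .
\]
These are broken flows of $X$, with a constant $L$ independent of $h\le1$. They coincide at $u=0$, and their distance at $u=t$ is $\Delta_{t,h}(z)$. The first has no jumps. The second has, at time $(i+1)\tau$, a jump of length $\Delta_{\tau,h}(\Phi^X_{i\tau}(z))$. By Proposition~\ref{prop:small},
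\[
\int_{B_R}e\,dz\le Ck\int_{B_{R+Mt}}\Delta_{\tau,h}\,dz=o(h).
\]

Fix $\eps,\delta>0$, and apply Proposition~\ref{prop:stab} with $r=\delta h/K$. Since $|\{e>r\}|\to0$ as $h\downarrow0$, we get
\[
\limsup_{h\downarrow0}|\{z\in B_R:\Delta_{t,h}(z)>\delta h\}|\le\eps .
\]
Thus $\Delta_{t,h}/h\to0$ locally in measure. The quotient in \eqref{inmeasure} is at distance $\Delta_{t,h}/h$ from $Y^h\circ\Phi^X_t$, and the latter converges to $Y\circ\Phi^X_t$ by \eqref{quot}.\qed

\subsection{Proof of Theorem~\ref{thm:main}}

Assume (1). Then $[X,Y]=0$ by Theorem~\ref{thm:inf}. For $F=\Phi^X_t$, formula \eqref{transport} and commutativity give
\[
D_Y\Big(\frac1h\int_0^hF\circ\Phi^Y_s\,ds\Big)=\frac{F\circ\Phi^Y_h-F}{h}=Y^h\circ F .
\]
Letting $h\to0$ we obtain $D_YF=Y\circ F$, which proves (2). Lemma~\ref{lem:ac} shows that (2) implies (3).

Next we prove the last assertion of the theorem. Let $[X,Y]=0$, and let $F=\Phi^X_t$ be absolutely continuous along $Y$. Denote by $\gamma_z$ the locally absolutely continuous representative of $s\mapsto F(\Phi^Y_s(z))$. It is jointly measurable in $(s,z)$, being a limit of averages in $s$. The maps $z\mapsto\gamma_z(s)$ and $F\circ\Phi^Y_s$ agree for a.e.\ $s$, and both depend continuously on $s$ for the local convergence in measure. Hence they agree a.e.\ for every $s$.

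We compose \eqref{inmeasure} with $\Phi^Y_s$ and use the group property. This gives
\[
\frac{\gamma_z(s+h)-\gamma_z(s)}{h}\longrightarrow Y(\gamma_z(s))\qquad\text{locally in measure in }(s,z).
\]
The same quotients converge a.e.\ to $\gamma_z'(s)$. Since $\gamma_z$ is absolutely continuous, it is an integral curve of $Y$ for a.e.\ $z$. Therefore
\[
(s,x)\longmapsto\gamma_{\Phi^X_{-t}(x)}(s)=\Phi^X_t\circ\Phi^Y_s\circ\Phi^X_{-t}(x)
\]
is a Regular Lagrangian Flow of $Y$. By uniqueness it equals $\Phi^Y_s$, so $\Phi^X_t$ commutes with every $\Phi^Y_s$.

Finally, the times $t$ at which $\Phi^X_t$ commutes with every $\Phi^Y_s$ form a subgroup of $\R$, which is closed by (F4). Under (3) it contains arbitrarily small nonzero elements, so it is all of $\R$. This is (1).\qed

\section{Some consequences}\label{sec:cons}

We first show that, in any dimension, commutativity can fail only where the two fields are linearly independent.

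\begin{lemma}\label{lem:par}
Let $X,Y\in\V$ and $[X,Y]=0$. For every $t,s$, we have $\Delta_{t,s}=0$ a.e.\ on the set where $X$ and $Y$ are linearly dependent.
\end{lemma}

\begin{proof}
By symmetry it suffices to consider the set $P$ where $Y=\lambda X$ with $|\lambda|\le1$. We regard $\lambda$ as a Borel function, equal to $0$ outside $P$ and on $\{X=0\}$. We claim that, for every $t$,
\begin{equation}\label{ratio}
Y(\Phi^X_t(z))=\lambda(z)X(\Phi^X_t(z))\qquad\text{for a.e.\ }z\in P .
\end{equation}

We may assume $t>0$. Fix $R,\eps,\delta>0$. Choose a function $c$ with $|c|\le1$, constant on the cubes of a grid, such that $|c-\lambda|\le\delta$ on $B_R$ outside a set of measure $\eps$. For small $h>0$, every point is within distance $Mh$ of at most $2^n$ cubes. So the map $z\mapsto\Phi^X_{c(z)h}(z)$ has compression at most $2^{n+1}$. We can thus apply Proposition~\ref{prop:stab} to
\[
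\gamma^1(u,z)=\Phi^X_u(\Phi^Y_h(z)),\qquad\gamma^2(u,z)=\Phi^X_{u+c(z)h}(z),\qquad r=(M+1)\delta h,
\]
with a constant $K$ that does not depend on $\delta$ or $c$.

As $h\downarrow0$, formulas \eqref{quot} and \eqref{inmeasure} show that $(\gamma^1-\gamma^2)/h$ converges in measure to $Y-cX$ at $u=0$, and to $Y\circ\Phi^X_t-c\,X\circ\Phi^X_t$ at $u=t$. It follows that
\[
|Y\circ\Phi^X_t-\lambda\,X\circ\Phi^X_t|\le(K+1)(M+1)\delta
\]
on $P\cap B_R$, outside a set of measure at most $2\eps$. Letting $\delta\to0$ and then $\eps\to0$, we get \eqref{ratio}.

By uniqueness of the flow, a.e.\ point of $\{X=0\}$ is fixed by $\Phi^X_t$. Together with \eqref{ratio}, this shows that $P$ and $\lambda$ are invariant under $\Phi^X_t$. Set $\Psi_s(z)\doteq\Phi^X_{\lambda(z)s}(z)$. If $\lambda$ takes finitely many values, then $\Psi_s$ has compression at most $e^{|s|\|\dv X\|_\infty}$ and commutes with $\Phi^X_t$. Both properties hold in general, by (F4) and approximation of $\lambda$ with invariant simple functions.

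By \eqref{ratio} and Fubini's theorem, $s\mapsto\Psi_s(z)$ is an integral curve of $Y$ for a.e.\ $z\in P$. Hence the map equal to $\Psi_s$ on $P$ and to $\Phi^Y_s$ elsewhere is a Regular Lagrangian Flow of $Y$. Thus $\Phi^Y_s=\Psi_s$ on the invariant set $P$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
By Theorem~\ref{thm:main}, we only have to show that $[X,Y]=0$ implies commutativity.

(a) In this case the flow of $X$ is Sobolev for short times, see \cite{BN}. We recall the argument. Let $X_\eps$ be a mollification of $X$, and let $0<t\le\beta/2$. The inequalities of Gronwall and Jensen give, for $\eps<1$,
\[
\int_{B_R}|D\Phi^{X_\eps}_t|^2\,dz\le\frac1t\int_0^t\!\int_{B_R}\exp\big(2t|DX_\eps|\circ\Phi^{X_\eps}_u\big)\,dz\,du\le C\int_{B_{R+Mt+1}}e^{\beta|DX|}\,dz .
\]
By (F2), $\Phi^X_t\in W^{1,2}_{\loc}$. So $D_Y\Phi^X_t=D\Phi^X_t\,Y\in L^1_{\loc}$, and Lemma~\ref{lem:ac} gives condition (3) of Theorem~\ref{thm:main}.

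(b) Following \cite{RZ}, we consider $J\doteq X^1Y^2-X^2Y^1$. By \eqref{bracket}, the equation $[X,Y]=0$ reads
\[
(-\partial_2J,\partial_1J)=Y\dv X-X\dv Y .
\]
Hence $J$ has a Lipschitz representative, and $D_XJ=J\dv X$, $D_YJ=J\dv Y$. By Lemma~\ref{lem:ac}, $|J|$ changes at most by a factor $e^{C|t|}$ in time $t$ along either flow. Lemma~\ref{lem:par} settles the set $\{J=0\}$, so we work in the open set $O\doteq\{J\ne0\}$.

In $O$ the fields $X/J$ and $Y/J$ are divergence-free. So on a small disc around any $x_0\in O$ there is a Lipschitz map $F$ with
\[
DF=\frac1J\begin{pmatrix}Y^2&-Y^1\\-X^2&X^1\end{pmatrix},\qquad\text{and hence}\quad D_XF=e_1,\quad D_YF=e_2 .
\]
Since $X$ is continuous and $J(x_0)\neq0$, we may rotate coordinates so that $X(x_0)=(c,0)$ with $c\ne0$. As the disc shrinks, the diagonal entries of $DF$ converge in $L^\infty$ to $1/c$ and $c/J(x_0)$. The lower left entry converges to $0$, and the upper right one stays bounded. On a small disc, $DF$ therefore takes values in a compact convex set of invertible matrices, and $F$ is injective.

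By Lemma~\ref{lem:ac}, applied to a Lipschitz extension of $F$, the two flows become translations by $te_1$ and $se_2$ in the chart $F$. So they commute a.e.\ near $x_0$ for small times.

Now fix $t,s$ and a compact set $S\subset O$. Consider the compositions, in any order, of at most $k$ copies of $\Phi^X_{t/k}$ and at most $k$ copies of $\Phi^Y_{s/k}$. They map a.e.\ point of $S$ into a compact set $S'\subset O$ that does not depend on $k$. For large $k$ the two maps commute a.e.\ on $S'$. After $k^2$ exchanges we obtain $\Delta_{t,s}=0$ a.e.\ on $S$.
\end{proof}

\section{Sharpness of the regularity condition}\label{sec:sharp}

To prove Theorem~\ref{thm:sharp} we start from a pair of fields whose bracket is concentrated over a planar Cantor set. This pair is a variant of the helicoidal example of \cite{RST}, and it is not Sobolev. We then make it Sobolev by a change of variables that collapses certain orbits as the Cantor set is approached. The change of variables comes from the next lemma, which is proved in the appendix.

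Write the points of $\R^4$ as $(\xi_1,u_1,\xi_2,u_2)$, and put $u=(u_1,u_2)$.

\begin{lemma}\label{lem:shrink}
There exist a function $\chi\in C_c^\infty([0,\infty))$, equal to $1$ near $0$, and a smooth family $(\Psi_\sigma)_{\sigma\ge0}$ of volume-preserving diffeomorphisms of $\R^4$, with the following property. Set
\[
W\doteq\chi(|u|)(u_1\partial_{u_2}-u_2\partial_{u_1}),\qquad W_\sigma\doteq(\Psi_\sigma)_*W,\qquad V_\sigma\doteq(\partial_\sigma\Psi_\sigma)\circ\Psi_\sigma^{-1}.
\]
Then, on $\R^4$ and for all $\sigma\ge0$,
\begin{equation}\label{shrink}
|V_\sigma|+|\partial_\sigma V_\sigma|+|W_\sigma|+|\partial_\sigma W_\sigma|\le C5^{-\sigma},\qquad|DV_\sigma|+|DW_\sigma|\le C .
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
It suffices to treat $n=6$, since one can add variables that play no role.

\medskip\noindent\emph{Step 1: the Cantor set.}
Define $\ell_k$ by $\omega(\ell_k)=2^{-k}$. By concavity, $\ell_{k+1}\le\ell_k/2$ and $\omega(h)\ge h$. Starting from $[0,1]$, replace each interval of length $\ell_k$ by its two end subintervals of length $\ell_{k+1}$. Let $E$ be the limit set, and let $m$ be the probability measure on $E$ that gives mass $2^{-k}$ to each interval of generation $k$.

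An interval $I$ with $\ell_{k+1}\le|I|<\ell_k$ overlaps at most two intervals of generation $k$. Therefore
\begin{equation}\label{frost}
m(I)\le4\omega(|I|)\qquad\text{for }|I|\le1 .
\end{equation}
The monotone function $h/\omega(h)$ tends to $0$ at the origin by \eqref{omega}, so $|E|\le\lim_k2^k\ell_k=0$.

Let $\Sigma\doteq\{(r,r):r\in E\}\subset\R^2$ and $d\doteq\dist(\cdot,\Sigma)$. For $h<1$, the set $\Sigma$ is covered by at most $2/\omega(h)$ discs of radius $2h$. Hence $|\{d<h\}|\le Ch^2/\omega(h)$, and \eqref{omega} gives
\begin{equation}\label{dp}
1/d\in L^p_{\loc}(\R^2).
\end{equation}

\medskip\noindent\emph{Step 2: the fields.}
Let $\tilde d$ be a regularized distance from $\Sigma$. This is a smooth function on $\R^2\setminus\Sigma$, comparable to $d$, with $|D^k\tilde d|\le C_kd^{1-k}$; see \cite[Chapter VI]{St}. On $\R^2\setminus\Sigma$ define
\[
\phi\doteq\log_5(1+\tilde d^{-2}),\qquad a(x)\doteq\frac1{2\pi}\int\frac{(x-(r,r))^\perp}{|x-(r,r)|^2}\,dm(r).
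\]
The field $a$ is curl-free outside $\Sigma$. Its circulation around a rectangle $I_1\times I_2$ whose boundary misses $\Sigma$ is $m(I_1\cap I_2)$. Moreover,
\begin{equation}\label{aphi}
5^{-\phi}\le C\min\{1,d^2\},\qquad|a|+|\nabla\phi|\le C/d,\qquad|Da|+|D^2\phi|\le C/d^2 .
\end{equation}

On $(\R^2\setminus\Sigma)\times\R^4$ the smooth fields $(e_1,a_1(x)W(y))$ and $(e_2,a_2(x)W(y))$ are divergence-free and have vanishing bracket. We push them forward by the volume-preserving diffeomorphism $(x,y)\mapsto(x,\Psi_{\phi(x)}(y))$. The resulting fields are
\[
X=(e_1,Z_1),\qquad Y=(e_2,Z_2),\qquad Z_i(x,y)\doteq\partial_i\phi(x)\,V_{\phi(x)}(y)+a_i(x)\,W_{\phi(x)}(y).
\]
From \eqref{shrink} and \eqref{aphi} we get
\[
|Z_i|\le C\min\{1,d\},\qquad|D_xZ_i|\le C,\qquad|D_yZ_i|\le C/d .
\]
Setting $Z_i=0$ on $\Sigma\times\R^4$, we obtain bounded continuous fields on $\R^6$. Since $|E|=0$, almost every line parallel to a coordinate axis misses $\Sigma\times\R^4$. By \eqref{dp}, it follows that $X,Y\in W^{1,p}_{\loc}$. Their divergences and their bracket vanish a.e.

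\medskip\noindent\emph{Step 3: the flows.}
The classical flow of $X$ is defined for all times on the set of full measure $\{x_2\notin E\}$, and it preserves volume. So it is the Regular Lagrangian Flow. The same holds for $Y$ on $\{x_1\notin E\}$.

Let $x'=x+(t,s)$, and suppose that no coordinate of $x$ or $x'$ lies in $E$. Each of the two compositions of the flows maps $(x,y)$ to
\[
\Big(x',\ \Psi_{\phi(x')}\circ\Phi^W_\theta\circ\Psi_{\phi(x)}^{-1}(y)\Big).
\]
Here $\theta$ is the integral of $a$ along the corresponding two sides of the rectangle $I_1\times I_2$ with opposite corners $x$ and $x'$. The two values of $\theta$ differ by $m(I_1\cap I_2)$. So one end point is obtained from the other by following $W_{\phi(x')}$ for the time $m(I_1\cap I_2)$, and \eqref{shrink} gives
\begin{equation}\label{hol}
\Delta_{t,s}(x,y)\le C\,m(I_1\cap I_2).
\end{equation}

For $t=s=3$ and $x\in(-2,0)^2$ we have $m(I_1\cap I_2)=1$. Near $\{u=0\}$ the map $\Phi^W_1$ is a rotation by the angle $1$. Hence $\Delta_{3,3}>0$ on a nonempty open set, and the flows do not commute.

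Finally, fix $t$ and a point $z=(x,y)$ with $x_1,x_1+t\notin E$. Let $s<s'$ be such that $x_2+s,x_2+s'\notin E$. Applying \eqref{hol} at the point $\Phi^Y_s(z)$, we find
\[
|\Phi^X_t(\Phi^Y_{s'}(z))-\Phi^X_t(\Phi^Y_s(z))|\le\|Y\|_\infty(s'-s)+C\,m([x_2+s,x_2+s']).
\]
By \eqref{frost}, the curve extends to all $s\in\R$ with modulus of continuity $C\omega$ and locally bounded variation. The same argument applies with $X$ and $Y$ exchanged.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:shrink}}

We fold a strip into longer and thinner copies of itself, in each of the two planes $(\xi_i,u_i)$. The planar folding is modelled on the Peano snake of Alberti, Crippa and Mazzucato \cite{ACM}. We give the construction because we need to control the transported field $W$.

\medskip\noindent\emph{Step 1: chains and their curves.}
A \emph{chain} is a sequence $(Q_i)_{i\in\mathbb Z}$ of distinct squares of a unit grid in the plane, in which consecutive squares share a side. Each square is of one of three types, according to whether the chain goes straight, turns left or turns right there.

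For each type fix a smooth regular embedded arc, parametrized on $[0,1]$, from the midpoint of the entry side to the midpoint of the exit side. We require that only its end points lie on the boundary of the square, and that near them it is a unit speed segment orthogonal to the side. For the straight type we take the segment itself. The \emph{curve of a chain} runs through the appropriate arc in $Q_i$ on the interval $[i,i+1]$.

To \emph{refine} a chain, divide each square into $5\times5$ subsquares and visit them all, as follows. Rotate the square so that the entry side is to the west. Start from the middle subsquare of that side and make the compass moves
\begin{align*}
&\mathtt{NNESSSWSEE\ NNNNEESWSSSENN}&&\text{for the straight type},\\
&\mathtt{NNESSSWSEE\ EENWWNNESENNWW}&&\text{for the left turn}.
\end{align*}
For the right turn use the mirror image of the second list. Each path visits every subsquare once and ends at the middle of the exit side. After a dilation by $5$ we obtain a new chain.

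The refinement gives, for each type, a second arc in the square. It consists of $25$ small arcs, each parametrized on an interval of length $1/25$, and it has speed $5$ near its ends. Two embedded arcs in a square that coincide as sets near their common boundary end points are smoothly isotopic through such arcs. We can therefore join the first arc to the second by a smooth family of regular embedded arcs, indexed by $\sigma\in[0,1]$, such that:
\begin{itemize}
\item the family is constant for $\sigma$ near $0$ and near $1$;
\item the end points are fixed and are the only points on the boundary of the square;
\item on a fixed neighbourhood of $\{0,1\}$, each arc is a segment orthogonal to the side, run at a constant speed that depends on $\sigma$ but not on the type or on the end.
\end{itemize}

Start from the horizontal chain whose curve is $\xi\mapsto(\xi,0)$, and refine it $j$ times. Let $\gamma_{j,\sigma}$ be the smooth curve obtained by placing the arcs of index $\sigma$ in the squares of the resulting chain. By construction,
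\begin{equation}\label{refine}
\gamma_{j,1}(\xi)=\tfrac15\,\gamma_{j+1,0}(25\xi).
\end{equation}

\medskip\noindent\emph{Step 2: tubular charts.}
Let $\gamma$ be a regular curve with unit normal $\nu=(\gamma')^\perp/|\gamma'|$ and curvature $\kappa$, so that $\nu'=-\kappa\gamma'$. For small $v$ define
\[
\Gamma[\gamma](\xi,v)\doteq\gamma(\xi)+\delta\,\nu(\xi),
\]
where $\delta=\delta(\xi,v)$ is the small solution of $\delta-\kappa\delta^2/2=v/|\gamma'|$. The Jacobian of this map is $|\gamma'|(1-\kappa\delta)\partial_v\delta=1$. The definition also gives
\begin{equation}\label{scale}
\Gamma[\tfrac15\gamma(25\,\cdot)](\xi,v)=\tfrac15\,\Gamma[\gamma](25\xi,v).
\end{equation}

We only deal with three compact families of arcs. So there is $b>0$ such that every $\Gamma[\gamma_{j,\sigma}]$ embeds $[i,i+1]\times[-2b,2b]$ into the $i$-th square of the chain, with only the two end segments on its boundary. Writing $\xi=(\xi_1,\xi_2)$, it follows that
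\[
\Theta_{j,\sigma}(\xi,u)\doteq\big(\Gamma[\gamma_{j,\sigma}](\xi_1,u_1),\ \Gamma[\gamma_{j,\sigma}](\xi_2,u_2)\big)
\]
is a proper volume-preserving embedding of $\{|u|\le2b\}$ into $\R^4$. Its derivatives of each positive order in $(\sigma,\xi,u)$ are bounded uniformly in $j$. The map $\Theta_{0,0}$ is the inclusion, and by \eqref{refine} and \eqref{scale},
\begin{equation}\label{match}
\Theta_{j,1}(\xi,u)=\tfrac15\,\Theta_{j+1,0}(25\xi,u).
\end{equation}

\medskip\noindent\emph{Step 3: extension of the motion to $\R^4$.}
The field $U\doteq(D\Theta_{j,\sigma})^{-1}\partial_\sigma\Theta_{j,\sigma}$ is divergence-free on $\{|u|<2b\}$. To cut it off, relabel the coordinates as $(y_1,y_2,y_3,y_4)=(\xi_1,\xi_2,u_1,u_2)$ and set
\[
A^i\doteq\int_0^{y_4}U^i(y_1,y_2,y_3,r)\,dr\quad(i=1,2),\qquad
A^3\doteq\int_0^{y_4}U^3(y_1,y_2,y_3,r)\,dr-\int_0^{y_3}U^4(y_1,y_2,r,0)\,dr .
\]
Then
\[
U=\big(\partial_4A^1,\ \partial_4A^2,\ \partial_4A^3,\ -\partial_1A^1-\partial_2A^2-\partial_3A^3\big).
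\]
Let $\zeta(u)$ be a smooth function, equal to $1$ for $|u|\le b$ and supported in $\{|u|<2b\}$. Replacing $A^i$ by $\zeta A^i$ in the last formula, we obtain a divergence-free field $\tilde U$ that equals $U$ on $\{|u|<b\}$. The integrals involve only the bounded variables $u$, so $\tilde U$ and its derivatives are bounded uniformly in $j$.

Let $\hat V_{j,\sigma}$ be the field $(\Theta_{j,\sigma})_*\tilde U$, extended by zero, and define
\[
V_{j+\sigma}(y)\doteq5^{-j}\hat V_{j,\sigma}(5^jy),\qquad j\ge0,\quad\sigma\in[0,1].
\]
These fields vanish near integer values of the parameter. They form a smooth family of divergence-free fields on $\R^4$, and they satisfy the bounds required of them in \eqref{shrink}. Let $(\Psi_\sigma)_{\sigma\ge0}$ be their flow, with $\Psi_0=\id$. By \eqref{match} and induction on $j$,
\[
\Psi_{j+\sigma}(\xi,u)=5^{-j}\,\Theta_{j,\sigma}(25^j\xi,u)\qquad\text{for }|u|<b .
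\]

Finally, choose $\chi$ supported in $[0,b)$. The field $W$ is invariant under dilations of $\xi$, so
\[
W_{j+\sigma}(y)=5^{-j}\big((\Theta_{j,\sigma})_*W\big)(5^jy).
\]
The fields $(\Theta_{j,\sigma})_*W$ and their first derivatives in $(\sigma,y)$ are bounded uniformly in $j$. This gives the remaining bounds in \eqref{shrink}.\qed

\begin{thebibliography}{99}

\bibitem{ACM} G. Alberti, G. Crippa and A. L. Mazzucato, \emph{Exponential self-similar mixing by incompressible flows}, J. Amer. Math. Soc. 32 (2019), 445--490.

\bibitem{A} L. Ambrosio, \emph{Transport equation and Cauchy problem for $BV$ vector fields}, Invent. Math. 158 (2004), 227--260.

\bibitem{AC} L. Ambrosio and G. Crippa, \emph{Continuity equations and ODE flows with non-smooth velocity}, Proc. Roy. Soc. Edinburgh Sect. A 144 (2014), 1191--1244.

\bibitem{AFP} L. Ambrosio, N. Fusco and D. Pallara, \emph{Functions of bounded variation and free discontinuity problems}, Oxford University Press, 2000.

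\bibitem{BB} S. Bianchini and P. Bonicatto, \emph{A uniqueness result for the decomposition of vector fields in $\R^d$}, Invent. Math. 220 (2020), 255--393.

\bibitem{BDN} S. Bianchini and N. De Nitti, \emph{Differentiability in measure of the flow associated with a nearly incompressible BV vector field}, Arch. Ration. Mech. Anal. 246 (2022), 659--734.

\bibitem{BT} S. Bianchini and L. Talamini, \emph{Rough vector fields with vanishing Lie brackets}, arXiv:2611.24175.

\bibitem{Bo} P. Bonicatto, \emph{A general Frobenius' theorem via the transport of currents}, arXiv:2510.21478.

\bibitem{BN} E. Bru\`e and Q.-H. Nguyen, \emph{Sobolev estimates for solutions of the transport equation and ODE flows associated to non-Lipschitz drifts}, arXiv:1905.02995.

\bibitem{CT} M. Colombo and R. Tione, \emph{On the commutativity of flows of rough vector fields}, arXiv:2011.08133.

\bibitem{CDL} G. Crippa and C. De Lellis, \emph{Estimates and regularity results for the DiPerna--Lions flow}, J. Reine Angew. Math. 616 (2008), 15--46.

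\bibitem{DL} R. J. DiPerna and P.-L. Lions, \emph{Ordinary differential equations, transport theory and Sobolev spaces}, Invent. Math. 98 (1989), 511--547.

\bibitem{N} E. Nelson, \emph{Analytic vectors}, Ann. of Math. 70 (1959), 572--615.

\bibitem{RS} F. Rampazzo and H. J. Sussmann, \emph{Commutators of flow maps of nonsmooth vector fields}, J. Differential Equations 232 (2007), 134--175.

\bibitem{RZ} A. Rebucci and M. Zizza, \emph{Geometric interpretation of the vanishing Lie bracket for two-dimensional rough vector fields}, arXiv:2406.02340.

\bibitem{RST} C. Rigoni, E. Stepanov and D. Trevisan, \emph{Lie brackets of nonsmooth vector fields and commutation of their flows}, arXiv:2011.07351.

\bibitem{St} E. M. Stein, \emph{Singular integrals and differentiability properties of functions}, Princeton University Press, 1970.

\end{thebibliography}

\end{document}
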